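\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{The Cram\'er-von Mises and Watson statistics and their integrated
generalizations are dominated by their limit laws at every sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cram\'er-von Mises and Watson tests, and their generalizations based on
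$m$-fold integrated empirical measures, are calibrated by limit laws that are
weighted sums of chi-square variables. We prove that these laws dominate the
exact null distributions at every sample size $N$, in two senses. First, every
integer moment of each statistic is at most the corresponding moment of its
limit, so that the closed-form limiting moment generating functions are upper
bounds for all $N$. Second, beyond a threshold that does not depend on $N$, the
exact tail probability is strictly smaller than the limiting one. The
asymptotic tests are thus conservative at all sufficiently small levels,
simultaneously for all sample sizes. Both results come from an exact
differential equation for the finite-sample moment generating function, whose
remainder has nonnegative Taylor coefficients. They hold for all trigonometric
quadratic statistics with positive weights $w_k$ such that $k^2w_k$ is
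nonincreasing, and they fail for the Anderson-Darling statistic.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scope and summary}

Explicit limit laws of quadratic goodness-of-fit statistics are sought because
they supply critical values and $p$-values. These are then used with a finite
sample, often far in the tail, where a limit theorem guarantees nothing. We show
that for two of the classical statistics, and for their integrated versions, the
limit law is a bound as well as an approximation.

\paragraph{Two classical statistics and their generalizations.}
Let $X_1,\dots,X_N$ be independent and uniform on $[0,1]$, to which every simple
continuous null hypothesis reduces. Let $F_N$ be their empirical distribution
function and $B_N(x)=\sqrt N(F_N(x)-x)$. The statistics of Cram\'er and von Mises
\citep{Cramer28,vonMises31,Smirnov37} and of \citet{Watson61} are
\[
 \omega_N=\int_0^1B_N(x)^2\dd x,\qquad
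 U_N=\int_0^1\Bigl(B_N(x)-\int_0^1B_N\Bigr)^2\dd x .
\]
\citet{HK24} replaced $B_N$ by its $(m-1)$-fold integral, with suitable constants
of integration. By their eigenfunction expansions, the resulting statistics are
\begin{equation}\label{stats}
\begin{split}
 \omega_N^{[m]}&=\frac2N\sum_{k\ge1}\frac1{(\pi k)^{2m}}
   \Bigl(\sum_{1\le j\le N}\cos\pi kX_j\Bigr)^2,\\
 U_N^{[m]}&=\frac2N\sum_{k\ge1}\frac1{(2\pi k)^{2m}}
   \Bigl|\sum_{1\le j\le N}e^{2\pi ikX_j}\Bigr|^2,
\end{split}
\end{equation}
and $m=1$ gives $\omega_N$ and $U_N$. As $N\to\infty$ they converge in law to
weighted chi-square sums $\omega^{[m]}$ and $U^{[m]}$, whose moment generating
functions (MGFs) Hwang and Kuriki reduced to finite products.

\paragraph{Contributions of this paper.}
We prove two comparisons between the statistics and their limits.

\medskip\noindent
(I) \emph{For all integers $m,N,p\ge1$,}
\[
 \E\bigl(\omega_N^{[m]}\bigr)^p\le\E\bigl(\omega^{[m]}\bigr)^p,\qquad
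 \E\bigl(U_N^{[m]}\bigr)^p\le\E\bigl(U^{[m]}\bigr)^p .
\]

\noindent
(II) \emph{For each $m$ there is an $x_0$ such that, for all $N\ge1$ and all
$x\ge x_0$,}
\[
 \PP\bigl(\omega_N^{[m]}>x\bigr)<\PP\bigl(\omega^{[m]}>x\bigr),\qquad
 \PP\bigl(U_N^{[m]}>x\bigr)<\PP\bigl(U^{[m]}>x\bigr).
\]

These are special cases of Theorems~\ref{thm:mom} and~\ref{thm:tail}. They carry
no multiplicative constant and no error term, and both become equalities as
$N\to\infty$. To our knowledge they are new already for $m=1$.

By (I), the limiting MGFs bound the finite-sample ones on the positive axis, which
yields explicit tail inequalities; see Table~\ref{tab:summary}. Since
$\omega_N/N$ is the squared quadratic Wasserstein distance between the empirical
and the uniform law, (I) is also a Khintchine inequality with the best constants
for all even moments of that distance. By (II), there is an $\alpha_0>0$ such
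that the test with the asymptotic critical value of level $\alpha\le\alpha_0$ has
size less than $\alpha$, whatever the sample size.

\begin{table}[ht]
\centering
\caption{\emph{Bounds valid for every $N$ in the classical case $m=1$.}}
\label{tab:summary}
\medskip
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{ccc}
 & Cram\'er-von Mises & Watson\\ \hline
MGF at $s$ is at most &
$\bigl(\sqrt{2s}/\sin\sqrt{2s}\bigr)^{1/2}$ &
$\sqrt{s/2}\big/\sin\sqrt{s/2}$\\
for & $0\le s<\pi^2/2$ & $0\le s<2\pi^2$\\ \hline
Tail at $x$ is at most &
$\pi\sqrt{2ex}\;e^{-\pi^2x/2}$ & $4e\pi^2x\,e^{-2\pi^2x}$\\
for & $x\ge1/\pi^2$ & $x\ge1/(2\pi^2)$
\end{tabular}
\end{table}

The inequalities do not hold term by term. If $S_k=\sum_je^{2\pi ikX_j}$, then
$\E|S_1S_2S_3|^2=N^3+N(N-1)$, which exceeds the Gaussian value $N^3$ because of
the relation $1+2=3$. The proof of (I) shows that all such excesses are
compensated. Integration by parts expresses the difference between the two MGFs
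exactly through third-order correlations, and these enter with a fixed sign. For
(II), we show that the difference of the tails, multiplied by its natural
exponential factor, varies so slowly that it inherits the sign of the difference
of the moments.

\paragraph{What is not proved.}
Some restriction on $x$ in (II) is necessary, since each statistic has the same
mean as its limit. Our proof gives no usable numerical value of $x_0$ or
$\alpha_0$. For Watson's test, all levels up to $0.18$ are covered once $N$ is
large (Remark~\ref{rem:levels}). We do not treat the truncated or two-sample
statistics of \citet{HK24}. For the Anderson-Darling statistic, both (I) and (II)
are false (Remark~\ref{rem:AD}).

\paragraph{Organization of the paper.}
Sec.~\ref{sec:lit} reviews earlier work. Sec.~\ref{sec:mom} derives the
differential equation and proves (I). Sec.~\ref{sec:mgf} estimates the
finite-sample MGF in the complex plane, and Sec.~\ref{sec:tail} proves (II).

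\subsection{A brief review of related literature}\label{sec:lit}

\paragraph{Approximations to the null distribution.}
The exact law of $\omega_N$ was studied for small $N$ by \citet{Knott74}.
Asymptotic expansions are due to \citet{Gotze79}, and optimal rates for degenerate
$U$-statistics to \citet{BG99}; see \citet{Liu26} for recent work. \citet{CF96}
evaluated the $1/N$ correction for $\omega_N$ and $U_N$ and found it very accurate
in small samples. These results have additive errors, which say nothing about
tail probabilities smaller than the error.

Logarithmic large deviation asymptotics were obtained by \citet{Mog77}; see also
\citet{Nikitin95}. For finite-dimensional quadratic forms, \citet{FLS21} bound the
relative error of the tail approximation up to $x$ of order $N^{1/3}$, in our
scale. None of these results determines the sign of the error uniformly in $N$
and $x$.

\paragraph{Inequalities valid for every sample size.}
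The model for such results is the inequality of \citet{DKW56} for the
Kolmogorov-Smirnov statistic, with the sharp constant of \citet{Massart90}. For
$\omega_N$ it gives the exponent $2x$ in place of the correct $\pi^2x/2$.
Concentration of measure \citep{Ledoux01} recovers the exponent but loses a factor
$e^{c\sqrt x}$. Exact Gaussian comparisons for quadratic forms are known for
symmetric summands \citep{Pinelis94}, but the summands of $B_N$ are not symmetric.
In statistical mechanics, the MGF of $U_N^{[m]}$ is the partition function of an
attractive mean-field gas. Such partition functions are known to be bounded
uniformly in $N$ by an unspecified constant \citep{RW25,DGR26}; here (I) gives the
best constant.

\paragraph{Origin of the methods.}
The integration by parts below is a loop equation, as used for random matrices by
\citet{Johansson98}. The positivity of correlations is the first inequality of
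\citet{Ginibre70}. Lemma~\ref{lm:high} combines a Gaussian change of measure, used
for quadratic forms by \citet{FLS21}, with the symmetrization of \citet{Gotze79}.
The passage from moments to tails is a form of de-Poissonization \citep{JS98}.

\section{The moments of the statistics}\label{sec:mom}

\subsection{A common representation}

Let $\theta_1,\dots,\theta_N$ be independent and uniform on
$\mathbb R/2\pi\mathbb Z$. We treat two types of statistics together and
distinguish them by a parameter $\kappa$. For $k\in\mathbb Z$, put
\[
 z_k=\frac1{\sqrt N}\sum_{1\le j\le N}e^{ik\theta_j}\quad(\kappa=1),\qquad
 z_k=\frac1{\sqrt N}\sum_{1\le j\le N}\cos k\theta_j\quad(\kappa=\tfrac12).
\]
In both cases $z_{-k}=\bar z_k$ and $z_0=\sqrt N$. Given positive summable weights
$w_k$, define
\[
 Q_N=\sum_{k\ge1}w_kz_kz_{-k},\qquad Q=\sum_{k\ge1}w_k\Gamma_k,
\]
where the $\Gamma_k$ are independent gamma variables with shape $\kappa$ and scale
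$1$. Then $Q_N$ converges in law to $Q$. For $\kappa=1$ these are the Sobolev
statistics on the circle \citep{Gine75}. For $w_k=k^{-2m}$, \eqref{stats} shows
that
\[
 \omega_N^{[m]}\overset d=2\pi^{-2m}Q_N\quad(\kappa=\tfrac12),\qquad
 U_N^{[m]}\overset d=2(2\pi)^{-2m}Q_N\quad(\kappa=1).
\]

\begin{df}
Let $\gamma_k=kw_k$. The weights are \emph{admissible} if
\begin{equation}\label{adm}
 \frac{\gamma_{k+l}}{\gamma_k}+\frac{l\,w_{k+l}}{(k+l)\,w_l}\le1\qquad(k,l\ge1).
\end{equation}
\end{df}

For admissible weights $\gamma_k$ and $w_k$ decrease, and $\gamma_k\to0$ because
$\sum\gamma_k/k<\infty$.

\begin{lm}\label{lm:adm}
If $k^2w_k$ is nonincreasing, then the weights are admissible. They remain so when
$w_1$ is replaced by $\frac45w_1$.
\end{lm}

\begin{proof}
With $y=k/(k+l)$, the two terms in \eqref{adm} are at most $y$ and $(1-y)^3$. The
replacement multiplies the first by $\frac54$ if $k=1$, and the second by
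$\frac54$ if $l=1$. If $k=l=1$, the sum is at most $\frac54(\frac12+\frac18)<1$.
If $k=1<l$, then $y\le\frac13$ and $(1-y)^3\le1-2y$. If $l=1<k$, then
$\frac54(1-y)^3\le1-y$.
\end{proof}

For $\re s<1/w_1$, write
\[
 M_N(s)=\E e^{sQ_N},\qquad M(s)=\E e^{sQ}=\prod_{k\ge1}(1-sw_k)^{-\kappa},\qquad
 g_k(s)=\frac{w_k}{1-sw_k},
\]
so that $M'/M=\kappa\sum_kg_k$. A \emph{monomial} is a product
$f=z_{b_1}\cdots z_{b_d}$ with nonzero indices, and $f_i$ denotes $f$ without its
$i$-th factor. We use the unnormalized bracket
\[
 \av f=\av f_s=\E\bigl(fe^{sQ_N}\bigr).
\]
The symmetry $\theta\mapsto-\theta$ shows that $\av f$ does not change when all
indices change sign.

\subsection{The loop equations}

From now on the weights are admissible. For $a\ge1$ let
\[
 V_a=\frac1a\Bigl(\sum_{1\le k<a}\gamma_kz_kz_{a-k}
 -\sum_{k\ge1}(\gamma_k-\gamma_{k+a})z_{k+a}z_{-k}\Bigr).
\]
The second sum of coefficients telescopes. Hence the absolute values of the
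coefficients of $V_a$ add up to at most $2w_1$.

\begin{lm}\label{lm:loop}
For $a\ge1$, $s\in\mathbb C$ and $f=z_{b_1}\cdots z_{b_d}$,
\begin{equation}\label{loop}
 (1-sw_a)\av{z_af}
 =-\frac1{\sqrt N}\sum_{1\le i\le d}\frac{b_i}a
 \bigl\langle\bigl(\kappa z_{a+b_i}-(1-\kappa)z_{a-b_i}\bigr)f_i\bigr\rangle
 +\frac s{\sqrt N}\av{V_af}.
\end{equation}
\end{lm}

\begin{proof}
Suppose first that the weights are replaced by $0$ beyond some index, so that
$Q_N$ is smooth. Let
\[
 D_a=-i\sum_je^{ia\theta_j}\frac\partial{\partial\theta_j}\quad(\kappa=1),\qquad
 D_a=\sum_j\sin(a\theta_j)\frac\partial{\partial\theta_j}\quad(\kappa=\tfrac12).
\]
In both cases, integration by parts gives $\E(D_aH)=-a\sqrt N\,\E(z_aH)$ for
smooth $H$, and
\[
 D_az_b=b\bigl(\kappa z_{a+b}-(1-\kappa)z_{a-b}\bigr),\qquad
 D_aQ_N=\sum_{k\ge1}\gamma_k(z_{a+k}z_{-k}-z_{a-k}z_k).
\]
Split the sum of the terms $\gamma_kz_{a-k}z_k$ into the ranges $k<a$, $k=a$ and
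$k>a$, and shift $k$ by $a$ in the last range. This gives
$D_aQ_N=-\gamma_a\sqrt N\,z_a-aV_a$. Taking $H=fe^{sQ_N}$ proves \eqref{loop}.
When the truncation is removed, $Q_N$ and $V_a$ converge uniformly in $\theta$,
because $\sum w_k<\infty$ and $\gamma_k\downarrow0$.
\end{proof}

\subsection{An exact equation for the moment generating function}

Define, for $k,l\ge1$,
\[
 t_{k,l}(s)=\av{z_kz_lz_{-k-l}},\qquad
 c_{k,l}(s)=(\gamma_k-\gamma_{k+l})\frac{g_l(s)}l-\gamma_k\frac{g_{k+l}(s)}{k+l}.
\]
Note that $\sum_{k,l}|c_{k,l}|\le2w_1\sum_a|g_a|$.

\begin{thm}\label{thm:ode}
For admissible weights, $N\ge1$ and $\re s<1/w_1$,
\begin{equation}\label{ode}
 M_N'(s)=\frac{M'(s)}{M(s)}M_N(s)-R_N(s),
\end{equation}
where
\begin{equation}\label{R}
 R_N(s)=\frac{1-\kappa}{\sqrt N}\sum_{a\ge1}g_a(s)\av{z_{2a}}
 +\frac s{\sqrt N}\sum_{k,l\ge1}c_{k,l}(s)\,t_{k,l}(s).
\end{equation}
Every term in \eqref{R} has nonnegative Taylor coefficients at $s=0$.
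\end{thm}

\begin{proof}
Take $f=z_{-a}$ in \eqref{loop}:
\[
 (1-sw_a)\av{z_az_{-a}}=\kappa M_N-\frac{1-\kappa}{\sqrt N}\av{z_{2a}}
 +\frac s{a\sqrt N}\Bigl(\sum_{k+l=a}\gamma_kt_{k,l}
 -\sum_{k\ge1}(\gamma_k-\gamma_{k+a})t_{k,a}\Bigr).
\]
Multiply by $g_a$ and sum over $a$. The left side becomes $\av{Q_N}=M_N'$. On the
right, $t_{k,l}$ occurs once with $a=k+l$ and once with $a=l$, with total
coefficient $-sc_{k,l}/\sqrt N$. This proves \eqref{ode}.

The functions $z_k$ and $Q_N$ are linear combinations, with nonnegative summable
coefficients, of the characters $e^{i(n_1\theta_1+\dots+n_N\theta_N)}$. The same
is true of $fQ_N^p$ for every monomial $f$, so that $\E(fQ_N^p)\ge0$. Thus $\av f$
has nonnegative Taylor coefficients, as does $g_a$. Finally, since
$w_{k+l}\le w_l$, the coefficient of $s^p$ in $c_{k,l}$ is
\[
 (\gamma_k-\gamma_{k+l})\frac{w_l^{p+1}}l-\gamma_k\frac{w_{k+l}^{p+1}}{k+l}
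 \ge\frac{\gamma_kw_l^{p+1}}l
 \Bigl(1-\frac{\gamma_{k+l}}{\gamma_k}-\frac{l\,w_{k+l}}{(k+l)w_l}\Bigr)\ge0.
 \qedhere
\]
\end{proof}

Write
\[
 \Delta(s)=M(s)-M_N(s)=\sum_{p\ge0}\Delta_ps^p,\qquad
 R_N(s)=\sum_{p\ge0}r_ps^p,
\]
so that $\Delta_p=(\E Q^p-\E Q_N^p)/p!$.

\begin{thm}[Domination of the moments]\label{thm:mom}
For admissible weights and all integers $N,p\ge1$,
\[
 \E Q_N^p\le\E Q^p .
\]
In particular, $M_N(s)\le M(s)$ for $0\le s<1/w_1$.
\end{thm}

\begin{proof}
By \eqref{ode}, $\Delta'=(M'/M)\Delta+R_N$, that is,
\begin{equation}\label{rec}
 (p+1)\Delta_{p+1}=\kappa\sum_{0\le i\le p}\Delta_i\sum_{a\ge1}w_a^{p-i+1}+r_p .
\end{equation}
Since $\Delta_0=0$ and $r_p\ge0$, induction gives $\Delta_p\ge0$ for all $p$.
\end{proof}

The bound on the MGF gives uniform integrability, so that $\E Q_N^p\to\E Q^p$ and
no smaller bound holds for all $N$. For $p=1$ there is equality. For $p=2$ and
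$m=1$, \eqref{rec} gives the known variances $\frac1{45}-\frac1{60N}$ of
$\omega_N$ and $\frac1{360}-\frac1{360N}$ of $U_N$.

\begin{co}
If $w_1=1$ and $k^2w_k$ is nonincreasing, then for all $N\ge1$ and $x\ge\kappa$,
\[
 \PP(Q_N>x)\le(2ex/\kappa)^\kappa e^{-x}.
\]
\end{co}

\begin{proof}
Since $w_k\le k^{-2}$ and $\prod_{k\ge2}(1-k^{-2})=\frac12$,
\begin{equation}\label{Mreal}
 (1-\sigma)^{-\kappa}\le M(\sigma)\le2^\kappa(1-\sigma)^{-\kappa}
 \qquad(0\le\sigma<1).
\end{equation}
Apply Markov's inequality with $\sigma=1-\kappa/x$.
\end{proof}

Taking $w_k=k^{-2}$ gives Table~\ref{tab:summary}.

\section{The moment generating function in the complex plane}\label{sec:mgf}

In this section and the next, we assume that
\begin{equation}\label{class}
 w_1=1,\qquad w_k>0,\qquad k^2w_k\text{ is nonincreasing}.
\end{equation}
The positive constants $c,C$ and those implied by $O(\cdot)$ depend only on the
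weights and on parameters shown as subscripts. All lemmas are stated for $N$
larger than a constant of this kind. We write $s=\sigma+it$ and
\[
 x_N=N^{0.51},\qquad\tau=N^{-0.45},\qquad
 \rho=\rho(s)=1+\frac1{|1-s|},\qquad\ve=\ve(s)=\frac{(1+|s|)\rho}{\sqrt N}.
\]
We work in the regions
\[
 \Omega(y)=\bigl\{s:\ 0\le\sigma\le1-1/x_N,\ \ |s|\le N^{0.01},\ \ |1-s|\ge y\bigr\}.
\]
On $\Omega(\tau/2)$ we have $\rho=O(N^{0.45})$ and $\ve=O(N^{-0.05})$.

For $0\le\sigma<1$ and $k\ge2$, we have $|1-sw_k|\ge\frac34$ and
$|1-sw_k|\ge c_k(1+|s|)$. As all weights are positive, it follows that for every
$B$,
\begin{equation}\label{Mcomplex}
 |M(s)|\le C_B\,\rho^\kappa(1+|s|)^{-B}\qquad(0\le\sigma<1).
\end{equation}

\subsection{Iterating the loop equations}

\begin{lm}\label{lm:apriori}
If $f$ is a monomial of degree $d$ and $0\le\sigma\le1-1/x_N$, then
$|\av f_s|\le C_d\,x_N^{1+d/2}$.
\end{lm}

\begin{proof}
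Apply H\"older's inequality with the conjugate exponents $q=1+1/(2x_N)$ and
$q'=2x_N+1$. By Theorem~\ref{thm:mom} and \eqref{Mreal}, $M_N(q\sigma)\le Cx_N$.
By Hoeffding's inequality, $\|z_k\|_r\le C\sqrt r$ for $r\ge1$ and $k\ne0$, so
that $\|f\|_{q'}\le C_dx_N^{d/2}$.
\end{proof}

Call a factor $z_b$ \emph{low} if $|b|=1$ and \emph{high} otherwise. Let $j(f)$ be
the number of low factors of $f$.

\begin{lm}\label{lm:wick}
Let $f$ be a monomial of degree at most $4$, and let $s\in\Omega(\tau/2)$. Then
\[
 \av f=\bigl(W_f(s)+O(\ve\rho^{j(f)/2})\bigr)M_N(s)+O(N^{-5}),
\]
uniformly in $f$ and $s$. Here $W_f=O(\rho^{j(f)/2})$, and $W_f=0$ if the degree
is odd. For $f=z_1^2z_{-1}^2$, we have $W_f=\kappa(\kappa+1)(1-s)^{-2}$.
\end{lm}

\begin{proof}
We reduce a monomial by the following step. Choose a factor whose index has the
largest absolute value $a$. After changing all signs if necessary, this factor is
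$z_a$. Apply \eqref{loop} and divide by $1-sw_a$. Three kinds of terms result:
\begin{itemize}
\item \emph{pairings}, in which $a\pm b_i=0$, so that $z_0$ cancels $\sqrt N$ and
two factors disappear;
\item \emph{mergings}, in which $z_az_{b_i}$ is replaced by $z_{a\pm b_i}$ with a
nonzero index;
\item \emph{splittings}, in which $z_a$ is replaced by a term of $V_a$.
\end{itemize}
We repeat the step $J=800$ times on all terms, and leave the empty monomial
unchanged. Its bracket is $M_N$. All degrees stay at most $J+4$.

We measure monomials in two ways. The first is $\rho^{j(f)/2}$. The second is
\[
 \nu(f)=u^{\,j(f)+\max(h-2,0)}\,v^{\min(h,2)},\qquad
 u=\sqrt{x_N}=N^{0.255},\quad v=N^{0.03},
\]
where $h$ is the number of high factors. Adding a factor multiplies $\nu$ by at
most $u$, and deleting a high factor divides it by at least $v$.

Table~\ref{tab:steps} bounds, for one step, the sum of the absolute values of the
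coefficients and the factors by which the two measures are multiplied. It uses
$|b_i|\le a$, the bound on the coefficients of $V_a$, and $|s|/|1-s|\le\rho$. When
$a=1$ there is no high factor. A merging then produces $z_2$, and a splitting
produces either one high and one low factor or two high factors. In the last case
$\nu$ is multiplied by $v^2/u\le v$.

\begin{table}[ht]
\centering
\caption{\emph{The effect of one reduction step.}}\label{tab:steps}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
Term & Coefficients & Factor for $\nu$ & Factor for $\rho^{j/2}$\\ \hline
$a\ge2$, pairing & $O(1)$ & $v^{-2}$ & $1$\\
$a\ge2$, merging & $O(N^{-1/2})$ & $u$ & $\rho^{1/2}$\\
$a\ge2$, splitting & $O(|s|N^{-1/2})$ & $u^2/v$ & $\rho$\\
$a=1$, pairing & $O(\rho)$ & $u^{-2}$ & $\rho^{-1}$\\
$a=1$, merging or splitting & $O(\rho N^{-1/2})$ & $v$ & $1$
\end{tabular}
\end{table}

In every row, the coefficient bound times the factor for $\nu$ is $O(N^{-0.01})$.
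A monomial $f'$ that survives all $J$ steps satisfies
$u^{\deg f'}\le u^2\nu(f')$, so that $|\av{f'}|\le Cx_N^2\nu(f')$ by
Lemma~\ref{lm:apriori}. Since $\nu(f)\le x_N^2$, the surviving monomials
contribute $O(x_N^4N^{-0.01J})=O(N^{-5})$ in total.

The other terms are multiples of $M_N$. The coefficient bound times the factor for
$\rho^{j/2}$ is $O(1)$ for a pairing and $O(\ve)$ otherwise. Let $W_f$ be the
contribution of the sequences of steps that consist of pairings only. It is
$O(\rho^{j(f)/2})$ and vanishes in odd degree, and all other sequences contribute
$O(\ve\rho^{j(f)/2})$. For $f=z_1^2z_{-1}^2$, \eqref{loop} gives
$W_f=(2\kappa^2+(1-\kappa)^2)(1-s)^{-2}$. This is the stated value for both
$\kappa=1$ and $\kappa=\frac12$.
\end{proof}

\begin{lm}\label{lm:low}
For $s\in\Omega(\tau)$,
\begin{equation}\label{Dbound}
 |\Delta(s)|\le\frac{C\rho^{\kappa+2}}{N(1+|s|)^4}.
\end{equation}
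Moreover, there is a constant $\delta_0>0$ such that
\begin{equation}\label{Rreal}
 c\le N(1-\sigma)^{\kappa+3}R_N(\sigma)\le C\qquad(\tau\le1-\sigma\le\delta_0).
\end{equation}
\end{lm}

\begin{proof}
The monomials in \eqref{R} have odd degree and at most two low factors. Also
$\sum|g_a|$ and $\sum|c_{k,l}|$ are $O(\rho)$. Lemma~\ref{lm:wick} therefore gives
\begin{equation}\label{Rbound}
 |R_N(s)|\le C(1+|s|)^2\rho^3N^{-1}|M_N(s)|+CN^{-5}\qquad(s\in\Omega(\tau/2)).
\end{equation}

Fix $s\in\Omega(\tau)$ and let $0\le r\le1$. Since
$|1-rs|\ge\max(1-r,\,r|1-s|)$, we have $rs\in\Omega(\tau/2)$ and
$\rho(rs)\le C/(1-r+1/\rho(s))$. Further,
\[
 \Bigl|\frac{M(s)}{M(rs)}\Bigr|
 =\prod_{k\ge1}\Bigl|r+\frac{1-r}{1-sw_k}\Bigr|^\kappa\le M(\sigma)\le Cx_N .
\]
The function $\phi(r)=M_N(rs)M(s)/M(rs)$ satisfies $\phi(0)=M(s)$ and
$\phi(1)=M_N(s)$. By \eqref{ode} and \eqref{Rbound},
\[
 |\phi'(r)|=\Bigl|sR_N(rs)\frac{M(s)}{M(rs)}\Bigr|
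 \le\frac{C(1+|s|)^3\rho(rs)^3}N\,|\phi(r)|+CN^{-4}.
\]
The integral over $[0,1]$ of the coefficient of $|\phi(r)|$ is
$O((1+|s|)^3\rho(s)^2/N)$, which is bounded. By Gronwall's inequality,
\[
 |\Delta(s)|\le C(1+|s|)^3\rho^2N^{-1}|M(s)|+CN^{-4}.
\]
Together with \eqref{Mcomplex} and $|s|\le N^{0.01}$, this proves \eqref{Dbound}.

The upper bound in \eqref{Rreal} follows from \eqref{Rbound} and $M_N\le M$. For
the lower bound, all terms of \eqref{R} are nonnegative at $s=\sigma$, and we keep
only the one with $k=l=1$. Its coefficient satisfies
\[
 c_{1,1}(\sigma)=(1-\gamma_2)g_1-\tfrac12g_2\ge\frac1{2(1-\sigma)}-\frac16 .
\]
Apply \eqref{loop} to $t_{1,1}=\av{z_2z_{-1}^2}$ with $a=2$. The term
$\frac12z_1^2$ of $V_2$ produces $z_1^2z_{-1}^2$, and every other monomial has at
most three low factors. By Lemma~\ref{lm:wick} and $M_N(\sigma)\ge1$,
\[
 (1-\sigma w_2)\,t_{1,1}(\sigma)=\frac{M_N(\sigma)}{\sqrt N}
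 \Bigl(\frac{\sigma\kappa(\kappa+1)}{2(1-\sigma)^2}+O(\ve\rho^2+\rho^{3/2})\Bigr).
\]
The first term dominates when $\delta_0$ is small and $N$ is large. Finally,
$\rho^2/N=O(N^{-0.1})$, so \eqref{Dbound} and \eqref{Mreal} give
$M_N(\sigma)\ge\frac12(1-\sigma)^{-\kappa}$. The lower bound follows.
\end{proof}

\subsection{High frequencies}

We need the following concentration inequality of \citet{Esseen68}. Let $Z_\ell$
be a sum of $\ell$ independent copies of a random vector in $\mathbb R^d$ with
nonsingular covariance matrix. Then
\begin{equation}\label{esseen}
 \PP(\|Z_\ell\|_\infty\le r)\le C(r/\sqrt\ell)^d\qquad(r\ge1),
\end{equation}
where $C$ depends only on the law of the vector.

\begin{lm}\label{lm:high}
If $0\le\sigma\le1-1/x_N$ and $|t|\ge\frac12N^{0.01}$, then
$|M_N(\sigma+it)|\le CN^{-5}$.
\end{lm}

\begin{proof}
Write $Q_N=N^{-1}\sum_{i,j}K(\theta_i,\theta_j)$, where $K(\theta,\theta')$ is
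$\sum w_k\cos k(\theta-\theta')$ for $\kappa=1$ and
$\sum w_k\cos k\theta\cos k\theta'$ for $\kappa=\frac12$. Integrals over $\theta$
are taken with respect to the uniform probability measure.

\emph{Removing the real part.} Let $G$ be a centered Gaussian process with
covariance $2K$. Since $w_k\le k^{-2}$, it has continuous paths, and
$\PP(\|G\|_\infty>y)\le Ce^{-cy^2}$ by Fernique's theorem. Put
$Z=\int e^{\sqrt{\sigma/N}\,G}$. Because
$e^{\sigma Q_N}=\E_G\exp\bigl(\sqrt{\sigma/N}\sum_jG(\theta_j)\bigr)$, we have
\[
 M_N(\sigma+it)=\E_G\bigl(Z^N\,\E^Ge^{itQ_N}\bigr),
\]
where under $\E^G$ the $\theta_j$ are independent with density
$e^{\sqrt{\sigma/N}\,G}/Z$.

With $N'=N+\lfloor N/(2x_N)\rfloor$, Theorem~\ref{thm:mom} gives
$\E Z^{N'}=M_{N'}(\sigma N'/N)\le Cx_N$. By H\"older's inequality, the event
$\|G\|_\infty>\sqrt N/4$ contributes at most $Cx_Ne^{-cN/x_N}$. Since
$\E Z^N\le Cx_N$, it remains to show that $|\E^Ge^{itQ_N}|\le CN^{-6}$ outside
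this event.

\emph{Symmetrization.} The density of $\theta_j$ is now at least
$e^{-1/2}>\frac12$. We may therefore draw each $\theta_j$ from the uniform law with
probability $\frac12$, and from another law otherwise. Except with probability
$e^{-cN}$, at least $2\ell$ points are drawn from the uniform law, where
$\ell=\lfloor N/8\rfloor$. Condition on the choices of law and on all points
except $2\ell$ uniform ones, which we call $\alpha_1,\dots,\alpha_\ell$ and
$\beta_1,\dots,\beta_\ell$. Then
\[
 Q_N=q_1(\alpha)+q_2(\beta)+\frac2N\sum_{i,j}K(\alpha_i,\beta_j)
\]
for some functions $q_1,q_2$. Let $\beta'$ be an independent copy of $\beta$. The
Cauchy-Schwarz inequality in $\alpha$ gives
\begin{equation}\label{sym}
 \bigl|\E_{\alpha,\beta}e^{itQ_N}\bigr|^2\le
 \E_{\beta,\beta'}\Bigl|\int e^{2itY/N}\Bigr|^\ell,\qquad
 Y(\theta)=\sum_{1\le j\le\ell}\bigl(K(\theta,\beta_j)-K(\theta,\beta_j')\bigr).
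\end{equation}

\emph{The oscillatory integral.} Since $\sum\gamma_k^2<\infty$, the function $Y$
is absolutely continuous and $\E\|Y'\|_2^{2p}\le C_pN^p$ for every $p$. Also $Y$
has mean zero, so the length of its range is at least
\[
 \Bigl|\int Y(\theta)\cos k\theta\Bigr|
 =\frac{w_k}2\Bigl|\sum_j(\cos k\beta_j-\cos k\beta_j')\Bigr|
\]
for every $k$. Apply Markov's inequality with $p$ large, and \eqref{esseen} to the
first $d$ of these sums with $d$ large. Except with probability $O(N^{-12})$, we
have $\|Y'\|_2\le N^{0.501}$, and the range of $Y$ contains an interval $I$ of
length $N^{0.499}$.

Put $\lambda=2t/N$. Choose $\varphi$ so that
$1-|\int e^{i\lambda Y}|=\int\psi(Y)$, where $\psi(y)=1-\cos(\lambda y-\varphi)$.
Then
\[
 \|Y'\|_2\Bigl(\int\psi(Y)\Bigr)^{1/2}\ge\int\sqrt{\psi(Y)}\,|Y'|
 \ge\frac1{2\pi}\int_I\sqrt{\psi(y)}\dd y\ge c|I|\min(1,|\lambda||I|).
\]
Hence $\ell\int\psi(Y)\ge c\min(N^{0.996},t^2N^{-0.006})\ge cN^{0.014}$. The right
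side of \eqref{sym} is thus $O(N^{-12})$, as required.
\end{proof}

\section{The tail probabilities}\label{sec:tail}

\begin{thm}[Domination of the tails]\label{thm:tail}
Assume \eqref{class}. There are constants $x_0,c>0$, depending only on the
weights, such that for all $N\ge1$ and all $x\ge x_0$,
\[
 \PP(Q_N>x)\le\Bigl(1-c\min\Bigl\{\frac{x^2}N,\ N^{-1/10}\Bigr\}\Bigr)\PP(Q>x).
\]
\end{thm}

Conditioning on $Q-\Gamma_1$, which has a finite MGF on $(-\infty,4)$, gives the
familiar estimate
\begin{equation}\label{Qtail}
 cx^{\kappa-1}e^{-x}\le\PP(Q>x)\le Cx^{\kappa-1}e^{-x}\qquad(x\ge1).
\end{equation}
Since $Q_N\le N\sum w_k<2N$, there is nothing to prove when $x\ge2N$. By taking
$x_0$ large, we may therefore assume that $N$ is as large as we wish. We treat the
ranges $x\ge x_N/2$ and $x\le x_N/2$ separately.

\subsection{The far tail}

\begin{lm}\label{lm:far}
If $x\ge x_N/2$, then $\PP(Q_N>x)\le\frac12\PP(Q>x)$.
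\end{lm}

\begin{proof}
Let $\eta=N^{-1/2}$. We claim that $M_N(1+\eta)\le C\sqrt N$. Granting this,
Markov's inequality and \eqref{Qtail} bound the ratio of the two tails by
$CN\exp(-\frac12N^{0.01})$ for $x_N/2\le x\le2N$, which proves the lemma.

Write $Q_N=Q_N'+\frac15|z_1|^2$. The weights of $Q_N'$ are admissible by
Lemma~\ref{lm:adm}, and the first of them is $\frac45$. H\"older's inequality with
the reciprocal exponents $\frac45(1+2\eta)$ and $\frac15(1-8\eta)$ bounds
$M_N(1+\eta)$ by a weighted geometric mean of
\[
 \E\exp\bigl(\tfrac54(1-\tfrac\eta2)Q_N'\bigr)\qquad\text{and}\qquad
 \E\exp(b|z_1|^2),\quad b=1+10\eta .
\]
The first is at most $C/\eta$ by Theorem~\ref{thm:mom}. The second equals
$\E I_0(\sqrt{2b/N}\,|g|)^N$, where $g$ is a standard Gaussian vector in
$\mathbb R^{2\kappa}$ and $I_0$ is the modified Bessel function. The Taylor series
of $I_0$ and the bound $I_0(y)\le e^y$ show that
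$\log I_0(y)\le y^2/4-c\min(y^4,y^2)$ for $y\ge0$. The second expectation is
therefore at most
\[
 C\int_{\mathbb R^{2\kappa}}\exp\bigl(5\eta|g|^2-c\min(|g|^4/N,|g|^2)\bigr)\dd g
 \le CN^{\kappa/2}.\qedhere
\]
\end{proof}

\subsection{The gap between the moments}

\begin{lm}\label{lm:gap}
For all integers $q$ larger than a constant,
\[
 \Delta_q\ge\frac cN\,q^{\kappa-1}\min(q,1/\tau)^2 .
\]
\end{lm}

\begin{proof}
Let $\Sigma_p=\Delta_0+\dots+\Delta_p$. Keeping only $a=1$ in \eqref{rec} gives
$(p+1)\Delta_{p+1}\ge\kappa\Sigma_p+r_p$, and hence
\[
 \Sigma_{p+1}\ge\Bigl(1+\frac\kappa{p+1}\Bigr)\Sigma_p+\frac{r_p}{p+1}.
\]
Put $n=\min(q-2,\lfloor1/\tau\rfloor)$. Iterating the last inequality, we obtain
\[
 \Delta_q\ge\frac\kappa q\,\Sigma_{q-1}
 \ge cq^{\kappa-1}\sum_{p\le q-2}\frac{r_p}{(p+1)^{\kappa+1}}
 \ge\frac{cq^{\kappa-1}}{n^{\kappa+1}}\sum_{p\le n}r_p .
\]
Let $\sigma=1-A/n$ and $\sigma'=1-A/(2n)$, with a constant $A\ge2$. Both points
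lie in the range of \eqref{Rreal} when $n\ge A/\delta_0$. For $A$ large enough,
\[
 \sum_{p>n}r_p\sigma^p\le(\sigma/\sigma')^nR_N(\sigma')
 \le Ce^{-A/2}R_N(\sigma)\le\tfrac12R_N(\sigma).
\]
Thus $\sum_{p\le n}r_p\ge\frac12R_N(\sigma)\ge cn^{\kappa+3}/N$, and the lemma
follows.
\end{proof}

\subsection{From moments to tails}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Lemma~\ref{lm:far}, we may assume that $x_0\le x\le x_N/2$. Let $\xi$ be the
sum of two independent uniform variables on $[0,N^{-2}]$, independent of $Q$ and
$Q_N$. Its MGF satisfies $|\chi(s)|\le C\min(1,N^4/|s|^2)$ for $0\le\sigma\le1$.
Define
\[
 h(y)=e^y\bigl(\PP(Q+\xi>y)-\PP(Q_N+\xi>y)\bigr),\qquad
 \mu=\frac{x^{\kappa-1}}N\min(x,1/\tau)^2 .
\]
We show that $h(x)\ge c\mu$.

\emph{An average of $h$ is positive.} Let $q=\lfloor x\rfloor$, and let $Y$ have
the gamma distribution with shape $q$ and scale $1$. By Theorem~\ref{thm:mom} and
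Lemma~\ref{lm:gap},
\begin{equation}\label{avg}
 \E h(Y)=\frac{\E(Q+\xi)^q-\E(Q_N+\xi)^q}{q!}
 =\sum_{0\le i\le q}\Delta_{q-i}\frac{\E\xi^i}{i!}\ge\Delta_q\ge c\mu .
\end{equation}

\emph{The function $h$ varies slowly.} For any $\sigma\in(0,1)$, Fourier inversion
gives
\[
 h(y)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\Delta(s)\chi(s)}s\,e^{(1-s)y}\dd t,
\]
and $h'(y)$ is the same integral with an extra factor $1-s$. For $2\le y\le x_N$,
take $\sigma=1-1/y$ and split the integral for $h'(y)$ into three parts.
\begin{itemize}
\item The part $|1-s|<\tau$ is empty unless $y>1/\tau$. On it,
$|\Delta(s)|\le2M(\sigma)\le Cy^\kappa$, so it contributes $O(\tau^2y^\kappa)$.
\item The part in $\Omega(\tau)$ contributes $O(y^\kappa/N)$, by \eqref{Dbound}.
\item On the part $|s|>N^{0.01}$, we have $|\Delta(s)|\le CN^{-5}$ by
Lemma~\ref{lm:high} and \eqref{Mcomplex}. Since $\int|\chi|\dd t=O(N^2)$, it
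contributes $O(N^{-3})$.
\end{itemize}
Therefore
\begin{equation}\label{hprime}
 |h'(y)|\le Cy^\kappa\bigl(N^{-1}+\tau^2\mathbf 1_{\{y>1/\tau\}}\bigr)
 \qquad(2\le y\le x_N).
\end{equation}
The same splitting, with $\sigma=\frac12$ when $y<2$, gives
$|h(y)|\le C(1+y)^{\kappa+1}/N$ for $0\le y\le1/\tau$. For $y>1/\tau$ we have
$y^3\ge N$, and Markov's inequality with Theorem~\ref{thm:mom} gives
$|h(y)|\le Cy^\kappa$. Hence
\begin{equation}\label{hsize}
 |h(y)|\le C(1+y)^4/N\qquad(y\ge0).
\end{equation}

\emph{Comparison with the average.} We have $\E|Y-x|\le C\sqrt x$, and $Y$ leaves
$[x/2,2x]$ with probability $O(e^{-cx})$. By \eqref{hprime} and \eqref{hsize},
\[
 \E|h(Y)-h(x)|\le Cx^{\kappa+1/2}
 \bigl(N^{-1}+\tau^2\mathbf 1_{\{2x>1/\tau\}}\bigr)+Ce^{-cx}/N .
\]
If $2x\le1/\tau$, the right side is $O(x^{-1/2}\mu)$. Otherwise it is at most
\[
 Cx^{3/2}N\tau^4\mu\le CN^{0.765+1-1.8}\mu=CN^{-0.035}\mu .
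\]
For $x_0$ large, \eqref{avg} now gives $h(x)\ge c\mu$.

\emph{Removing the smoothing.} Fourier inversion with $\sigma=1-1/x$ and
\eqref{Mcomplex} show that the density of $Q$ is at most $Cxe^{-x}$ on $[x-1,x]$.
Since $0\le\xi\le2N^{-2}$,
\[
 \PP(Q_N>x)\le\PP(Q_N+\xi>x)\le\PP(Q>x)+e^{-x}\bigl(CxN^{-2}-h(x)\bigr).
\]
As $x\le x_N\le\tau^{-2}$, we have $\mu\ge\sqrt x/N$, and so $xN^{-2}=o(\mu)$.
Thus $\PP(Q_N>x)\le\PP(Q>x)-c\mu e^{-x}$. The theorem follows from \eqref{Qtail}
and $\tau^{-2}/N=N^{-1/10}$.
\end{proof}

\subsection{Consequences for testing}

\begin{co}
For each $m\ge1$ there is an $\alpha_0>0$ with the following property. For every
$N\ge1$ and every $0<\alpha\le\alpha_0$, the test that rejects when
$\omega_N^{[m]}$ exceeds the upper $\alpha$-quantile of $\omega^{[m]}$ has size
less than $\alpha$. The same holds for $U_N^{[m]}$ and $U^{[m]}$.
\end{co}

\begin{proof}
Apply Theorem~\ref{thm:tail} with $w_k=k^{-2m}$, and let $\alpha_0$ be the smaller
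of the two values of $\PP(Q>x_0)$.
\end{proof}

\begin{rem}\label{rem:levels}
For Watson's statistic, the one-term expansion \citep{Gotze79,CF96} states that,
uniformly on compact subsets of $(0,\infty)$,
\[
 \PP(U_N>x)-\PP(U^{[1]}>x)=\frac{\pi^2}{3N}\sum_{k\ge1}(-1)^kk^2
 \Bigl(4\pi^2k^2x^2-5x+\frac1{12}\Bigr)e^{-2\pi^2k^2x}+o(N^{-1}).
\]
For $x\ge0.12$, the first term of the series is less than $-0.05\,e^{-2\pi^2x}$,
and the others add up to less than $0.01\,e^{-2\pi^2x}$ in absolute value. We use
this on the compact range left open by Theorem~\ref{thm:tail}. Since
$\PP(U^{[1]}>0.12)>0.18$, there is an $N_0$ such that Watson's asymptotic test is
conservative for all $N\ge N_0$ and all $\alpha\le0.18$.
\end{rem}

\begin{rem}\label{rem:AD}
Neither theorem extends to the statistic $A_N$ of \citet{AD52}. Indeed,
$A_1=-1-\log(X_1(1-X_1))$ has the tail $\PP(A_1>x)\sim2e^{-1-x}$, while the limit
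law has the tail $\sqrt{3/(\pi x)}\,e^{-x}(1+o(1))$. The ratio of the tails is
unbounded, and so is the ratio of the moments. An explicit Karhunen-Lo\`eve
expansion alone therefore does not make the limit law a finite-sample bound.
\end{rem}

\end{document}
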